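# Every homotopy complex projective space is almost complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every closed smooth manifold homotopy equivalent to $\mathbb{CP}^n$ admits an almost complex structure. This was known for $n\le 6$. The proof uses two results about general closed manifolds. The first extends Wu's criterion $c_1^2=2\chi+3\sigma$ to all dimensions divisible by four. The second is a local–global principle for the existence of almost complex structures.

## 1. Introduction

Manifolds are smooth, closed, connected and oriented. Almost complex structures are required to induce the given orientation.

### Previous results

The existence of an almost complex structure is not an invariant of oriented homotopy type (Kahn [Ka]). For each $n\ge4$ there are infinitely many manifolds homotopy equivalent to $\mathbb{CP}^n$, distinguished by their Pontryagin classes (Hsiang [Hs]). Are they all almost complex?

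For $n\le3$ the answer is classically yes. Libgober and Wood [LW, Theorem 7.1] proved it for $n=4$. Mills [Mi] proved it for $n=5,6$ and recorded the general question as open. These proofs use Brumfiel's surgery classification in those dimensions, and I know of no result covering all homotopy $\mathbb{CP}^n$'s for any $n\ge7$. Almost complex structures on the standard $\mathbb{CP}^n$ were studied by A. Thomas [TA] and by Puschnigg (see [Ko]).

### New results

**Theorem A.** *Let $X$ be a $2n$-manifold with $H^*(X;\mathbb Z)\cong\mathbb Z[x]/(x^{n+1})$, $\deg x=2$, oriented by $x^n$. If $n\ge3$ and $n\ne4,6$, then $X$ has infinitely many almost complex structures with distinct total Chern classes.*

Together with the known cases $n=1,2,4,6$, this settles the question.

**Corollary.** *For every $n$, every manifold with the oriented homotopy type of $\mathbb{CP}^n$ admits an almost complex structure.*

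The method starts from Yang's treatment of $(n-1)$-connected $2n$-manifolds [Y]. He determines the lifts of the tangent bundle through the real reduction $\widetilde K\to\widetilde{KO}$. For $n\equiv2\pmod 4$ he then uses the relation between Chern and Pontryagin classes to turn $c_n=\chi$ into a representation problem for the intersection form. For odd $n$ he obtains a congruence. We carry this out with no connectivity assumption.

For a $2n$-manifold $M$, let $\int$ denote evaluation on $[M]$, and put
$$\mathcal S(M)=\{\alpha\in\widetilde K(M):\alpha_{\mathbb R}=[TM]-2n\},\qquad V=\bigoplus_jH^{4j+2}(M;\mathbb Q),$$
$$P=\Big(\sum_j(-1)^jp_j(M)\Big)^{1/2},\qquad w(\alpha)=c(\alpha)^{1/2}-c(\bar\alpha)^{1/2}\in V .$$
Square roots are taken in rational cohomology and have constant term $1$. For even $n$, $Q(w)=\int w^2$ is a nondegenerate quadratic form on $V$.

**Theorem B.** *Let $n$ be even. The set $W=w(\mathcal S(M))$ is a finite (possibly empty) union of cosets of a lattice of full rank in $V$. The manifold $M$ is almost complex if and only if some $w\in W$ satisfies*
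$$Q(w)=2\chi(M)-2\int P.$$

For $n=2$ we have $w=c_1$, and the equation is Wu's.

For a prime $p$, consider the following condition.

> $(L_p)$: for every $k\ge1$ there is $\alpha\in\mathcal S(M)$ with $\int c_n(\alpha)\equiv\chi(M)\pmod{p^k}$.

**Theorem C.** *Suppose that $n$ is odd, or that $n$ is even and $Q$ is indefinite of rank at least $4$. Then $M$ is almost complex if and only if $(L_p)$ holds for all primes $p$.*

*In that case, if $n$ is even, or if $n\ge3$ and $b_2(M)>0$, infinitely many total Chern classes occur.*

Section 2 proves Theorems B and C. Sections 3–6 verify $(L_p)$ for cohomology projective spaces. No surgery theory is used.

## 2. The quadratic criterion and the local–global principle

We use the criterion of Sutherland [Su] and E. Thomas [TE, Theorem 1.7] in the following form:

> A class $\alpha\in\mathcal S(M)$ comes from an almost complex structure if and only if $\int c_n(\alpha)=\chi(M)$.

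Indeed, $\alpha$ is represented by a complex bundle $E$ of rank $n$. The stably isomorphic oriented bundles $E_{\mathbb R}$ and $TM$ differ by a multiple of $TS^{2n}$ on the top cell, and the Euler number detects that multiple.

Assume $\mathcal S(M)\neq\emptyset$, since otherwise both theorems are trivial. Let $u(\alpha)$ be the component of $\log c(\alpha)$ in $V$:
$$u(\alpha)=\sum_{k\text{ odd}}(k-1)!\,\mathrm{ch}_k(\alpha).$$
This is additive in $\alpha$. For $\alpha\in\mathcal S(M)$, the identity $c(\alpha)c(\bar\alpha)=P^2$ gives
$$c(\alpha)=Pe^{u(\alpha)},\qquad c(\bar\alpha)=Pe^{-u(\alpha)}.$$

Let $\Lambda$ be the image under $u$ of the kernel of real reduction. It is finitely generated, and it contains $u(\beta-\bar\beta)=2u(\beta)$ for every $\beta\in\widetilde K(M)$. The Chern character is a rational isomorphism, so $\Lambda$ is a lattice of full rank in $V$. Moreover $u(\mathcal S(M))$ is a coset $u_0+\Lambda$.

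Put $F(u)=\int Pe^u$, a polynomial function on $V$ with rational coefficients. By compactness, $(L_p)$ is equivalent to the existence of
$$u_p\in u_0+\Lambda\otimes\mathbb Z_p\quad\text{with}\quad F(u_p)=\chi(M).\tag{1}$$

### Proof of Theorem B

Since $w(\alpha)^2=c(\alpha)+c(\bar\alpha)-2P$ and $n$ is even,
$$Q(w(\alpha))=2\int c_n(\alpha)-2\int P .$$
This proves the criterion.

We have $w(\alpha)=\Phi(u(\alpha))$, where $\Phi(u)=2P^{1/2}\sinh(u/2)$. Each homogeneous component of $\Phi(u)$ is the corresponding component of $u$ plus a polynomial in the components of lower degree. Hence $\Phi:V\to V$ has a polynomial inverse $\Psi$ defined over $\mathbb Q$.

Clearing denominators gives $W\subset d^{-1}\Lambda$ for some positive integer $d$. For a sufficiently divisible positive integer $e$,
$$\Psi(w+e\lambda)-\Psi(w)\in\Lambda\qquad(w\in d^{-1}\Lambda,\ \lambda\in\Lambda).$$
Thus $W=\Psi^{-1}(u_0+\Lambda)$ is a union of cosets of $e\Lambda$ in $d^{-1}\Lambda$. ∎

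### Proof of Theorem C

Necessity is clear. Assume (1) for all $p$.

**Odd $n$.** By the Chinese remainder theorem, some $u\in u_0+\Lambda$ is close to $u_p$ for all $p$ dividing $2(n-1)!$. So some $\alpha\in\mathcal S(M)$ satisfies
$$\int c_n(\alpha)\equiv\chi(M)\pmod{2(n-1)!}.$$
Let $\beta$ be the pullback of a generator of $\widetilde K(S^{2n})$ under a map of degree one. The group $\widetilde{KO}(S^{2n})$ has order at most two, so $2\beta$ has zero real reduction. Adding $2\beta$ changes $\int c_n$ by $\pm2(n-1)!$ and fixes the lower Chern classes. We can therefore achieve $\int c_n=\chi(M)$.

Suppose also that $n\ge3$ and $b_2>0$, and take a line bundle $L$ with $c_1(L)$ of infinite order. Before the last step we may add any sufficiently divisible multiple of $L-\bar L$ to $\alpha$. This gives infinitely many values of $c_1$.

**Even $n$.** What follows is an elementary case of strong approximation for quadrics (compare [Ca, Chapter 9]).

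By Poincaré duality, $Q$ comes from a unimodular integral form. An indefinite unimodular form represents zero [Se, Chapter V, Theorem 3]. So in suitable rational coordinates
$$Q=\xi\eta+\sum_{i=1}^m b_iz_i^2,\qquad m\ge2,\quad b_i\ne0 .$$
Put $a=2\chi(M)-2\int P$. Choose a finite set $S$ of primes, containing $2$, such that for $p\notin S$:

- $\Lambda\otimes\mathbb Z_p$ is the coordinate lattice;
- $a$, $u_0$ and the coefficients of $\Psi$ are $p$-integral;
- the $b_i$ are $p$-adic units.

For $p\in S$, the point $w_p=\Phi(u_p)=(\xi_p,\eta_p,z_p)$ lies on the quadric $Q=a$. It satisfies the open condition $\Psi(w_p)\in u_0+\Lambda\otimes\mathbb Z_p$.

We may assume $\xi_p\ne0$, by moving $w_p$ slightly along the quadric. Indeed, suppose $\xi_p=0$. If some $z_i\ne0$, take $\xi$ small and nonzero and solve for $z_i$. If $z_p=0$, then $a=0$. In that case use $(-b_1\epsilon^2/\eta_p,\eta_p,\epsilon,0,\dots,0)$ when $\eta_p\neq0$, and $(\epsilon,0,\dots,0)$ when $\eta_p=0$.

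By Dirichlet's theorem, there are infinitely many primes $\ell\notin S$ such that
$$\xi=\ell\prod_{p\in S}p^{v_p(\xi_p)}$$
is as close as we wish to $\xi_p$ for all $p\in S$. A nondegenerate form of rank at least two over $\mathbb F_\ell$ takes every value. Hence we can choose $z\in\mathbb Z[1/S]^m$, close to $z_p$ for all $p\in S$, with $\sum b_iz_i^2\equiv a\pmod\ell$. Then
$$\eta=\Big(a-\sum b_iz_i^2\Big)\Big/\xi$$
lies in $\mathbb Z[1/S]$ and is close to each $\eta_p$.

The point $w=(\xi,\eta,z)$ satisfies $Q(w)=a$, and $\Psi(w)-u_0\in\Lambda\otimes\mathbb Z_p$ for every prime $p$. Thus $w\in W$, and Theorem B applies. Different primes $\ell$ give different $w$, and hence different total Chern classes. ∎

## 3. Cohomology projective spaces and the prime 2

Let $X$ have the integral cohomology ring of $\mathbb{CP}^n$, with $n\ge3$ and $\int x^n=1$. If $n\ge8$ is even, then $V$ has rank $n/2\ge4$, and $Q$ is indefinite because $Q(x)=0$. So Theorem A follows from Theorem C and the next statement.

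**Theorem D.** *The manifold $X$ satisfies $(L_p)$ for every prime $p$.*

Its proof occupies the rest of the paper. We need three topological facts.

**(T1) Stable complex structures.** The map $X\to\mathbb{CP}^n$ classifying $x$ is a homology isomorphism, so it induces isomorphisms on $K$ and $KO$. Real reduction $\widetilde K(\mathbb{CP}^n)\to\widetilde{KO}(\mathbb{CP}^n)$ is onto ([F]; see the proof of [Mi, Proposition 2.1]).

Therefore $\mathcal S(X)$ contains a finite sum $\sum_a m_a(L^a-1)$, where $c_1(L)=x$ and $a,m_a\in\mathbb Z$. Its total Chern class is the truncation of
$$c^0=\prod_a(1+ax)^{m_a}\in\mathbb Z[[x]].$$
Let $\Gamma\subset1+x\mathbb Z[[x]]$ be the multiplicative group generated by the series
$$\gamma_a=\frac{1+ax}{1-ax},\qquad a\in\mathbb Z.$$
Since $L^a-L^{-a}$ has zero real reduction, every series in $c^0\Gamma$ gives the total Chern class of an element of $\mathcal S(X)$.

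From now on, $c_k=[x^k]c$ denotes a coefficient of a series $c$. It suffices to find elements $c\in c^0\Gamma$ with $c_n$ arbitrarily close to $n+1$ in $\mathbb Z_p$.

**(T2) Wu's formulas.** The action of the Steenrod operations on $H^*(X;\mathbb F_p)$ is determined by the ring structure. By Wu's theorems [MS, §§11 and 19], this action determines the Stiefel–Whitney classes when $p=2$. For odd $p$ it determines $\prod_i(1+t_i^{p-1})\bmod p$, where the $t_i$ are the Chern roots of a stable complex structure. Comparison with $\mathbb{CP}^n$ gives
$$c^0\equiv(1+x)^{n+1}\pmod{2,\ x^{n+1}}.$$
For odd $p$, with $N=\sum_{p\nmid a}m_a$, it gives
$$(1+x^{p-1})^{N-n-1}\equiv1\pmod{p,\ x^{n+1}}.$$
Considering the first nonconstant term on the left, we obtain
$$(p-1)p^i\le n\quad\Longrightarrow\quad N\equiv n+1\pmod{p^{i+1}}.\tag{2}$$

**(T3) Hirzebruch's congruence.** If $n$ is even, then $c^0_n\equiv n+1\pmod4$.

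Here is the standard argument. The genus $\sum_i\chi^iy^i$ of a stably complex manifold has integer coefficients, and $\chi^i=\chi^{n-i}$ for even $n$. Its values at $y=-1$ and $y=1$ are $\int c_n$ and the signature $\sigma$. Hence
$$\int c_n-(-1)^{n/2}\sigma=\pm2\sum_{i\not\equiv n/2\ (2)}\chi^i\equiv0\pmod 4 .$$
In our case $\sigma=1$, and $(-1)^{n/2}\equiv n+1\pmod 4$.

The rest of the proof is algebra.

**Lemma 1.** *Let $p$ be any prime, $c\in\mathbb Z[[x]]$ and $\chi\in\mathbb Z$. Suppose that*
$$c_n-\chi\in2p\mathbb Z_p\qquad\text{and}\qquad[x^{n-1}]\frac{c}{1-x^2}\not\equiv0\pmod p.$$
*Then $\chi$ is a $p$-adic limit of $n$-th coefficients of elements of $c\Gamma$.*

*Proof.* We have
$$g:=\frac{\gamma_{1+p}}{\gamma_1}=1+2ph,\qquad h=\frac{x}{(1-(1+p)x)(1+x)}\equiv\frac x{1-x^2}\pmod p.$$
For integers $t\geq 0$,
$$\frac{[x^n]cg^t-\chi}{2p}=\frac{c_n-\chi}{2p}+\sum_{k=1}^n\binom tk(2p)^{k-1}[x^n]ch^k .$$
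Since $(2p)^{k-1}/k!\in p\mathbb Z_p$ for $k\ge2$, the right side is a polynomial in $\mathbb Z_p[t]$ whose reduction has degree exactly one. By Hensel's lemma it has a root in $\mathbb Z_p$. Approximate this root by positive integers. ∎

**Proof of $(L_2)$.** Every $c\in c^0\Gamma$ satisfies $c/(1-x^2)\equiv(1+x)^{n-1}$ modulo $(2,x^{n+1})$. By Lemma 1 it is enough to achieve $c_n\equiv n+1\pmod4$.

For even $n$ this is (T3). For odd $n$, both $c_n^0$ and $n+1$ are even. Multiplication by $\gamma_1$ changes $c_n^0$ by
$$2[x^{n-1}]\frac{c^0}{1-x}\equiv2n\equiv2\pmod4.$$
So either $c^0$ or $c^0\gamma_1$ works. ∎

## 4. Odd primes

Fix an odd prime $p$, and let $\Gamma_p$ be the image of $\Gamma$ in $\mathbb F_p[[x]]$. For $c\in\mathbb F_p[[x]]$ we call $c\Gamma_p$ the *orbit* of $c$.

If $g\in\Gamma_p$ satisfies $(g-1)^p=O(x^{n+1})$, then $t\mapsto[x^n]cg^t$ is given by the polynomial
$$\varphi_{c,g}(t)=\sum_{k<p}\binom tk[x^n]c(g-1)^k\in\mathbb F_p[t].$$

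**Definition.** The pair $(c,n)$ is *flexible* if, for each $\chi\in\mathbb F_p$, there are such a $g$ and a $c'\in c\Gamma_p$ for which $\varphi_{c',g}-\chi$ has a simple root in $\mathbb F_p$.

Flexibility is unchanged when $c$ is multiplied by a nonzero constant or by an element of $\Gamma_p$.

**Lemma 2.** *If $(c^0\bmod p,\ n)$ is flexible, then $(L_p)$ holds.*

*Proof.* Take $c'$ and $g$ for the value $n+1$. Lift them to $\tilde c\in c^0\Gamma$ and $1+h\in\Gamma$, and work modulo $x^{n+1}$. We can write $h=h_0+ph_1$ with $h_0^p=0$.

By the binomial theorem, $p^2$ divides $h^p$, and $p^{k-p+1}$ divides $h^k$ for $k>p$. For $k>p$ we also have
$$v_p(k!)\le\frac{k-1}{p-1}<k-p+1.$$
Thus $h^k/k!$ has coefficients in $p\mathbb Z_p$ for all $k\ge p$. It follows that $[x^n]\tilde c(1+h)^t$ is a polynomial in $\mathbb Z_p[t]$ reducing to $\varphi_{c',g}$. Apply Hensel's lemma as before. ∎

**Lemma 3.**

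(a) *If $f\in\mathbb F_p[[x]]$ is nonzero modulo $x^{k+1}$, then $[x^k]f\gamma_1^i\ne0$ for some $i\ge 0$.*

(b) *For each odd $j$ with $1\le j\le p$ there is $g_j\in\Gamma_p$ with $g_j=1+x^j+O(x^{2j})$. Moreover, we can take*
$$g_p^m=1+mx^p+\tfrac12m^2x^{2p}+O(x^{3p}).$$

*Proof.* (a) If $f$ has order $d\le k$, then $[x^k]f(\gamma_1-1)^{k-d}\ne0$. Expand the power.

(b) Put $g_1=\gamma_1^{(p+1)/2}$. The identity $g_1(x)g_1(-x)=1$ gives $g_1=1+x+x^2/2+O(x^3)$. Put $g_p=g_1^p=g_1(x^p)$.

Now let $3\le j\le p-2$. We have
$$x\gamma_a'/\gamma_a=2\sum_{k\text{ odd}}a^kx^k,$$
and these coefficients have period $p-1$ in $k$. The matrix $(a^k)$, with $1\le a\le(p-1)/2$ and $k=1,3,\dots,p-2$, is invertible by Vandermonde's formula. So some $g\in\Gamma_p$ has $xg'/g=jx^j+O(x^{j+p-1})$.

Comparing coefficients gives $g=1+x^j+\lambda x^p+O(x^{2j})$ for some $\lambda$. Take $g_j=gg_p^{-\lambda}$, where, as below, exponents in $\mathbb F_p$ are lifted to integers. ∎

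Let $q$ be the largest power of $p$ with $q\le n$, allowing $q=1$.

**Lemma 4.** *If $\lfloor n/q\rfloor\ne2$ and $c_0\neq0$, then $(c,n)$ is flexible.*

*Proof.* Let $j$ be the largest odd integer at most $\lfloor n/q\rfloor$. Then $jq\le n<2jq$. Put $g=g_j^q$, so that $g-1$ has order $jq$. Every $\varphi_{c',g}$ has degree at most one, with slope $[x^n]c'(g-1)$. By Lemma 3(a), this slope is nonzero for some $c'$ in the orbit. ∎

It remains to treat
$$2q\le n<3q.\tag{3}$$
Here $q\ge p$, because $n\ge3$.

**Proof of $(L_3)$.** Assume (3), so that $n\ge6$. By (2), $N\equiv n+1\pmod{3q}$. Also $(1+x)^{3q}\equiv1$ modulo $(3,x^{n+1})$. Multiplying $c^0$ by a suitable power of $\gamma_1$, we therefore obtain
$$c\equiv(1+x)^{n-5}(1-x)^6\pmod{3,\ x^{n+1}}.$$
Then $c_n\equiv n-11\equiv n+1\pmod 3$ and $[x^{n-1}]c/(1-x^2)\equiv-1\pmod 3$. Lemma 1 applies. ∎

For $p\ge5$ we reduce (3) to the case $q=p$.

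**Lemma 5.** *Let $d$ be a power of $p$, and write $n=dn'+\rho$ with $0\le\rho<d$. Put*
$$C(x)=\sum_{i\ge0}c_{\rho+di}x^i.$$
*If $(C,n')$ is flexible, then so is $(c,n)$.*

*Proof.* For $g\in\Gamma_p$ we have $g^d=g(x^d)$, and hence $[x^n]cg^d=[x^{n'}]Cg$. Also, $(g-1)^p=O(x^{n'+1})$ implies $(g^d-1)^p=O(x^{n+1})$. So every polynomial $\varphi$ available for $(C,n')$ is available for $(c,n)$. ∎

## 5. The range $2p\le n<3p$

**Proposition 6.** *Let $p\ge5$ and $n=2p+r$ with $0\le r<p$. If $p=5$, assume $r\le1$. Then $(c,n)$ is flexible for every $c\in1+x\mathbb F_p[[x]]$.*

*Proof.* We repeatedly replace $c$ by other elements of its orbit, using two observations.

First,
$$[x^n]cg_p^m=c_n+mc_{p+r}+\tfrac12m^2c_r.$$
So it is sufficient to find an element of the orbit with
$$c_r=0,\qquad c_{p+r}\ne0.\tag{4}$$

Second, suppose that $c_1\ne0$ and $3\le k<p$. Let $j$ be the largest odd integer at most $k$. Multiplication by $g_j^t$ adds $t$ or $tc_1$ to $c_k$, and fixes $c_0,\dots,c_{k-2}$. In this way we can *prescribe* $c_k$ arbitrarily.

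We begin by arranging $c_1c_2\ne0$. This is possible because the coefficients of $x$ and $x^2$ in $cg_1^t$ have degrees one and two in $t$, so at most three values of $t$ are excluded.

**Case 1: $1\le r\le p-3$ and $r\ne2$.** Arrange $c_r=0$, using a power of $g_1$ if $r=1$. Let $j$ be the least odd integer greater than $r$. The four series
$$c,\quad cg_j,\quad cg_{p-2},\quad cg_jg_{p-2}$$
all have vanishing $r$-th coefficient. On the other hand,
$$[x^{p+r}]c(g_j-1)(g_{p-2}-1)=\begin{cases}1,&r\text{ odd},\\ c_1,&r\text{ even},\end{cases}$$
which is nonzero. So one of the four satisfies (4).

**Case 2: $r\in\{p-2,p-1\}$ and $p\ge11$.** Put $k=r+8-p\in\{6,7\}$ and $\lambda=-c_{k-4}/c_{k-6}$. Let
$$g=g_{p-4}g_{p-2}^\lambda=1+x^{p-4}+\lambda x^{p-2}+O(x^{2p-8}).$$
Then $[x^r]c(g-1)=c_{k-4}+\lambda c_{k-6}=0$. Moreover $(g-1)^2=x^{2p-8}(1+O(x^2))$ and $2p-8>r$. Thus
$$[x^{p+r}]c(g-1)^2=c_k+(\text{a linear combination of }c_0,\dots,c_{k-2}).$$

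Prescribe $c_k$ so that this is nonzero. This does not change $\lambda$. Then prescribe $c_r=0$, which fixes $c_0,\dots,c_k$. Now $c$, $cg$ and $cg^2$ all have vanishing $r$-th coefficient, and one of them satisfies (4).

**Case 3: $r\in\{5,6\}$ and $p=7$.** Consider $cg_3^sg_5^t$. Its $k$-th coefficient, for $k\le13$, is a linear combination of the polynomials $\binom si\binom tj$ with $3i+5j\le k$. Those with $3i+5j=k$ have coefficient $1$.

Solve the equation $[x^r]cg_3^sg_5^t=0$ for $t$ as a polynomial in $s$.

- If $r=5$, then $t$ has degree at most one in $s$. After substitution, the coefficient of $x^{12}$ has degree exactly four, coming from $\binom s4$.
- If $r=6$, we can solve because $c_1\ne0$, and $t$ has degree exactly two. The coefficient of $x^{13}$ then has degree exactly five, coming from $s\binom t2$.

A nonzero polynomial of degree less than seven does not vanish on all of $\mathbb F_7$. So (4) holds for some $s$.

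**Case 4: $r\in\{0,2\}$ and $r\le p-7$.** Arrange $c_{r+2}\ne0$, which already holds if $r=0$. Then prescribe $c_{r+4}=0$.

Put $g=g_{p-2}$, so that $(g-1)^3=O(x^{n+1})$. For both $c'=c$ and $c'=cg_p$ we have
$$[x^n]c'(g-1)^2=c_{r+4}=0.$$
Thus both polynomials $\varphi_{c',g}$ have degree at most one. Their slopes differ by
$$[x^n]c(g-1)(g_p-1)=c_{r+2}\ne0.$$
One of them therefore has degree exactly one, which proves flexibility.

**Case 5: $(p,r)=(5,0)$ or $(7,2)$.** Here $n=3p-5$ and $c_1c_r\ne0$. Binomial expansion gives
$$[x^n]cg_{p-2}^tg_p^m=\tfrac12c_rm^2+A(t)m+B(t),$$
where $\deg A\le1$ and $B$ is a cubic with leading coefficient $c_1/6$. Set this equal to $\chi$ and complete the square. We get a curve $z^2=f(t)$ with $\deg f=3$.

This curve has a nonsingular affine point over $\mathbb F_p$. If $f$ is squarefree, this follows from Hasse's bound, since $p+1-2\sqrt p>1$. Otherwise $f=\lambda(t-t_0)^2(t-t_1)$ over $\mathbb F_p$. Since $(p-1)/2\ge2$, we can then choose $t\ne t_0$ such that $\lambda(t-t_1)$ is a nonzero square.

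At a nonsingular point, the partial derivative with respect to $t$ or $m$ is nonzero. Fixing the other variable gives the required simple root.

These cases cover all the pairs $(p,r)$ in the statement. ∎

**Proof of $(L_p)$ for $p\ge7$.** By Lemmas 2 and 4 we may assume (3). Put $d=q/p$ and write $n=dn'+\rho$ with $0\le\rho<d$. Then $2p\le n'<3p$.

By Lemma 3(a), the orbit of $c^0\bmod p$ contains a series with $c_\rho\ne0$. The series $C$ of Lemma 5 then has nonzero constant term. Apply Proposition 6, Lemma 5 and Lemma 2. ∎

## 6. The prime 5

Here we also use the product form of $c^0$ and the congruence (2). All series in this section have coefficients in $\mathbb F_5$.

Call a series *split* if it has the form
$$(1+x)^{e_1}(1-x)^{e_2}(1+2x)^{e_3}(1-2x)^{e_4},\qquad e_i\in\mathbb Z.$$
Its *type* is $(e_1+e_2,\ e_3+e_4)$ and its *degree* is $\sum e_i$. The orbit of a split series consists of all split series of the same type. For example, $1-x^2$, $1+x^2$ and $1-x^4$ have types $(2,0)$, $(0,2)$ and $(2,2)$.

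**Proposition 7.** *Let $10\le n\le14$. If $c$ is split, of degree congruent to $n$ or $n+1$ modulo $5$, then $(c,n)$ is flexible.*

*Proof.* Write $n=10+r$. By Proposition 6 we may assume $r\in\{2,3,4\}$. The substitution $x\mapsto2x$ preserves $\Gamma_5$ and flexibility, and it interchanges the two entries of the type. So we may treat types as unordered.

Let $D$ be a split polynomial such that the type of $c$ minus the type of $D$ is $(5k_1,5k_2)$. The orbit of $c$ contains the series
$$D\,(1+x^5)^{k_1}(1+2x^5)^{k_2}g_5^m=D\,\Big(1+sx^5+\big(\tfrac12s^2+\kappa\big)x^{10}+O(x^{15})\Big),$$
where $s=m+k_1+2k_2$ and $\kappa=2(k_1-k_2)$. Their $n$-th coefficient is
$$f_D(s)=D_{10+r}+sD_{5+r}+\big(\tfrac12s^2+\kappa\big)D_r.\tag{5}$$
If $D_r=0$ and $D_{5+r}\ne0$, this proves flexibility.

For each $r$ there are six unordered types modulo $5$ whose sum is $r$ or $r+1$. The following table gives a suitable $D$ in sixteen of these eighteen cases. In every row $D_r=0$, as direct expansion shows.

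| $r$ | type mod 5 | $D$ | $D_{5+r}$ |
|---|---|---|---|
| 2 | 1, 1 | $(1-x^2)^2(1-x)^2(1+2x)$ | 2 |
| 2 | 3, 4 | $(1+x)^3(1+x^2)^2$ | 1 |
| 2 | 4, 4 | $(1+x)^4(1+x^2)(1-2x)^2$ | 2 |
| 2 | 1, 2 | $(1+x)(1+2x)(1+x^2)^3$ | 3 |
| 3 | 4, 4 | $(1-x^4)^2$ | 1 |
| 3 | 1, 2 | $(1-x^2)^3(1+x^2)$ | 4 |
| 3 | 3, 0 | $(1-x^2)^4$ | 1 |
| 3 | 2, 2 | $(1-x^4)^3(1+x)(1+2x)$ | 3 |
| 3 | 0, 4 | $(1-x^4)^2(1+x)$ | 1 |
| 3 | 3, 1 | $(1-x^4)^3(1-x^2)$ | 3 |
| 4 | 2, 2 | $(1-x^4)(1-x^2)^2(1+x)$ | 4 |
| 4 | 1, 3 | $(1-x^4)(1-x^2)^2(1+2x)$ | 3 |
| 4 | 0, 4 | $(1-x^4)(1+x)^3(1+2x)^2$ | 1 |
| 4 | 0, 0 | $(1-x^4)(1+x)^3(1+2x)^3$ | 4 |
| 4 | 1, 4 | $(1-x^4)(1+x)^3(1-x)(1+2x)^2$ | 2 |
| 4 | 3, 2 | $(1-x^2)^4(1+2x)^2$ | 4 |

In the two remaining cases, $r=2$ and $c$ has type $(\nu+5i,5j)$ with $\nu\in\{2,3\}$. Put $\kappa_0=2(i-j)$. Each polynomial in the next table has $D_2=\nu$, and the last column is computed from (5).

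| $\nu$ | $D$ | type | $D_7$ | $D_{12}$ | $f_D(s)-\nu\kappa_0$ |
|---|---|---|---|---|---|
| 2 | $(1-x^2)^3(1+x)$ | (7, 0) | 4 | 0 | $(s+2)^2+2$ |
| 2 | $(1-x^4)^2(1-x^2)(1-x)(1+2x)$ | (7, 5) | 2 | 2 | $(s+1)^2+1$ |
| 2 | $(1-x)^2(1+x^2)^2(1-2x)$ | (2, 5) | 3 | 0 | $(s-1)^2+3$ |
| 3 | $(1+x)^3$ | (3, 0) | 0 | 0 | $-s^2$ |
| 3 | $(1+x)^2(1-x)(1+2x)(1+x^2)^2$ | (3, 5) | 2 | 0 | $-(s-1)^2+2$ |
| 3 | $(1+x)(1-x)^2(1+x^2)(1-2x)^3$ | (3, 5) | 0 | 0 | $-s^2+1$ |

Over $\mathbb F_5$, a polynomial $\pm(s-s_0)^2+b$ takes both values $b\pm1$ with nonzero derivative. These values cover $\mathbb F_5$ when $b$ runs over $\{1,2,3\}$, and also when $b$ runs over $\{0,1,2\}$. This proves flexibility in both cases. ∎

**Proof of $(L_5)$.** By Lemmas 2 and 4 we may assume (3). The series $c^0\bmod5$ is split, of some type $(N_1,N_2)$. By (2),
$$N=N_1+N_2\equiv n+1\pmod q.$$
If $q=5$, Proposition 7 and Lemma 2 finish the proof.

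Otherwise put $d=q/5\ge5$, and write $n=dn'+\rho$ with $0\le\rho<d$ and $10\le n'\le14$. Choose $A\in[0,d-1]$ and $B\in[1,d]$ congruent to $N_1$ and $N_2$ modulo $d$. Then
$$A+B=\rho+1+\varepsilon d\qquad\text{with }\varepsilon\in\{0,1\}.$$
Put
$$D=(1+x)^A(1+2x)^{B-1}(1\pm2x).$$
The coefficient $D_{A+B-1}$ is the leading coefficient of $D$ multiplied by $A+3(B-1)\pm3$. Choose the sign so that it is nonzero. Then the polynomial $E=\sum_iD_{\rho+di}x^i$ has degree exactly $\varepsilon$.

The orbit of $c^0\bmod5$ contains $D(x)G(x^d)$, where
$$G=(1+x)^{(N_1-A)/d}(1+2x)^{(N_2-B)/d}.$$
The series $G$ is split, of degree congruent to $n'-\varepsilon$ modulo $5$. The series that Lemma 5 associates with $D(x)G(x^d)$ is $C=EG$. There are two possibilities.

- If $E(0)\ne0$, then $C$ is a nonzero multiple of a split series of degree congruent to $n'$. So $(C,n')$ is flexible by Proposition 7.
- If $E(0)=0$, then $\varepsilon=1$ and $C$ is a nonzero multiple of $xG$. The pair $(G,n'-1)$ is flexible by Proposition 7, or by Lemma 4 if $n'-1=9$. The polynomials $\varphi_{c',g}$ supplied by those proofs all have $g=1+O(x^3)$, so $(g-1)^5=O(x^{15})$. The same polynomials therefore show that $(xG,n')$ is flexible.

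Lemmas 5 and 2 now give $(L_5)$. ∎

We have verified $(L_p)$ for $p=2$, $p=3$, $p=5$ and $p\ge7$. This proves Theorem D, and with it Theorem A and the Corollary.
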